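\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Secure double-server blind quantum computation with arbitrary distillable entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Double-server blind quantum computation (BQC) lets a classical client delegate a private computation to two entangled servers, provided that no message ever passes between them. This excludes two-way entanglement distillation, and the existing protocols for depolarizing noise need either a fidelity above about $0.81$ or a second degree of freedom that is noiseless. We give a protocol that works with every distillable state, and hence with every entangled two-qubit state. It tolerates any fixed fidelity above $1/2$ and any fixed photon loss below 100\%, with polylogarithmic overhead. The client learns which pairs have passed a local test. She steers the computation through these pairs by sending the servers correlated permutations, each of which is uniformly random on its own. Blindness is perfect and the servers cannot signal to each other, over any number of sessions and even if both cheat. We also prove that no protocol with this security can hand the servers clean Bell pairs when the Werner fidelity is at most $3/4$ or the loss is at least 50\%. The new protocol therefore works in a range that no improvement of secure distillation can reach.
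\end{abstract}
\maketitle

\section{Introduction}

In blind quantum computation (BQC), a client, Alice, runs a computation on a remote quantum computer and keeps her input, program and output secret. In 2005, Childs showed how to do this if Alice has a quantum memory \cite{childs}. In 2009, Broadbent, Fitzsimons and Kashefi (BFK) reduced her equipment to a source of single qubits \cite{bfk}, and their protocol was later demonstrated with photons \cite{barz}. BFK also showed that Alice can be entirely classical if she employs two servers, Bob1 and Bob2, who share Bell pairs and cannot communicate. In 2013, Reichardt, Unger and Vazirani used two such servers for verified computation by teleportation \cite{ruv}. A classical client can also use a single server under computational assumptions \cite{mahadev}. Here we ask for unconditional security.

In practice the shared pairs are noisy. With two-way communication, Bell pairs can be distilled whenever the fidelity $F$ exceeds $1/2$ \cite{bbpssw,bdsw}, and indeed from every entangled two-qubit state \cite{hhh}. But each server must then be told which pairs to keep. That decision depends on the reports of the other server, so it opens a channel between them. As Morimae and Fujii observed, the channel is harmless if all distillation precedes a single computation. Once Alice returns for another session, however, the servers can use the new distillation to exchange their records of the earlier one \cite{mf}.

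Two ways around this obstacle have been proposed. Morimae and Fujii used hashing, with the syndromes sent only to Alice. For Werner states this works above $F\approx0.81$ \cite{mf}. Zhou and Sheng used hyperentangled photons to remove polarization noise deterministically, on the hypothesis that the spatial entanglement arrives intact \cite{zs}. Later work on BQC over noisy and lossy channels, such as Refs.~\cite{takeuchi,baranes}, gives the client a quantum device. One might hope to replace hashing by better codes. The known range of one-way distillability has recently grown \cite{agarwal,ahmed}, and now extends to $F\approx0.779$ (see the account in Ref.~\cite{bhalerao}). But no-cloning stops every one-way method at $F=3/4$ \cite{bdsw,bruss}.

In this paper we show that every distillable state suffices for secure double-server BQC. For Werner states the requirement falls to $F>1/2$, which is exactly the condition for entanglement. No degree of freedom has to be noiseless, and the photons may be lost with any probability below one. The idea is that the servers never need to know which pairs are good. They process all pairs alike, and Alice arranges that some of the good pairs join up into one complete copy of her circuit. We call this hidden routing. We then prove that for $F\le3/4$ the servers cannot securely obtain clean pairs at known positions, so the approach of Refs.~\cite{mf,zs} cannot give this result.

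\section{Blind computation with hidden routing}

We first fix the model. In one session Alice wants to run a public circuit $U$ on a secret classical input $x$. The circuit prepares qubits in the computational basis, applies the gates $H$, $T=\mathrm{diag}(1,e^{i\pi/4})$ and CNOT, and finally measures in the computational basis. It has $L$ locations, counting idle steps. To hide the program, she takes $U$ to be universal and includes the program in $x$. We write $S=T^2$, and $\Phi$ for the projector on $|\Phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$.

Honest servers have ideal quantum computers and receive independent copies of a known finite-dimensional state $\rho$. Alice talks privately to each server in rounds that follow a fixed schedule. She replaces a missing or malformed reply by a default value. The number of sessions and their public parameters do not depend on her secrets or her results. Dishonest servers may share any state and apply any local operations.

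We say that a protocol \emph{isolates} a server if, for every initial state and all strategies, his final state, including his transcript, depends neither on Alice's inputs nor on the strategy of the other server. Isolation thus includes both blindness and the absence of signaling.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\rho$ be distillable. For every $U$ and $0<\epsilon<1/2$ there is an efficient protocol with a classical client that has the following properties.}

\emph{(a) With honest servers, Alice's output is within total variation distance $\epsilon$ of the output of $U$ on $x$.}

\emph{(b) It uses $O(L\,\mathrm{polylog}(L/\epsilon))$ copies of $\rho$ and bits of communication, with a constant that depends on $\rho$.}

\emph{(c) Any sequence of sessions isolates both servers exactly.}
\medskip

The protocol has two components, a test and a routing rule. We describe them in turn.

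\emph{The test.} Since $\rho$ is distillable, there are local filters that act on some number $k$ of copies, both succeed with probability $\eta_0>0$, and then leave a two-qubit state $\sigma$ with
\begin{equation}
F=\langle\Phi^+|\sigma|\Phi^+\rangle>\tfrac12 .
\end{equation}
Indeed, a distillation protocol whose output fidelity exceeds $1/2$ has product Kraus operators $A\otimes B$. At least one of them gives a conditional fidelity above $1/2$, and we rescale its factors to have norm at most one. If $\rho$ is already a two-qubit state with $F>1/2$, no filter is needed. For photon loss, the filter checks that the photon has arrived.

The test turns $kn$ copies of $\rho$ into one pair of qubits, which we call a \emph{candidate}. It is an error-detecting form of hashing \cite{bdsw}, with the random choice supplied by Alice as in Ref.~\cite{mf}. She sends both servers the same uniformly random $n$-qubit Clifford operator $C$. Each server applies his filter to $n$ groups of $k$ copies. If one of his filters fails, he reports failure and uses a fresh $|0\rangle$ as his half of the candidate. Otherwise he applies $C$ (Bob1) or its complex conjugate $C^*$ (Bob2), measures the last $n-1$ qubits in the computational basis, reports the string, and keeps the first qubit. Alice calls the candidate \emph{good} if nobody reports failure and the two strings agree. She never announces this verdict.

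\medskip\noindent\textbf{Lemma 1.} \emph{With honest servers, a candidate is good with probability $\eta\ge(\eta_0F)^n$. Its state, conditioned on being good, is the Werner state}
\begin{equation}
W_p=\Big(1-\frac{4p}{3}\Big)\Phi+\frac{4p}{3}\,\frac{I}{4},
\qquad p\le\frac32(2F)^{-n}.
\label{werner}
\end{equation}

\noindent\emph{Proof.} All filters succeed with probability $\eta_0^n$, leaving $\sigma^{\otimes n}$. The Clifford group is a unitary 2-design \cite{dlt}, so averaging over $C\otimes C^*$ gives
\begin{equation}
\lambda\Phi^{\otimes n}+(1-\lambda)\frac{I}{4^n},
\qquad \lambda=\frac{4^nF^n-1}{4^n-1}\in(0,1].
\end{equation}
The strings always agree for the first term. For the second term they agree with probability $2^{1-n}$. The unnormalized state of the kept pair is therefore
\begin{equation}
\lambda\Phi+(1-\lambda)2^{1-n}\frac I4 .
\end{equation}
Its trace is at least $F^n$, because $|\Phi^+\rangle^{\otimes n}$ lies in the subspace where the strings agree. Its weight orthogonal to $|\Phi^+\rangle$ is at most $\frac34 2^{1-n}$. Dividing gives Eq.~(\ref{werner}). $\square$
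\medskip

\emph{The routing rule.} Let $U'$ be the circuit that will actually be executed, either $U$ or a fault-tolerant version of it. Let it have $M$ operations, counting preparations, gates and measurements. A \emph{wire} carries one qubit from an operation to the next operation on that qubit.

Form a public bipartite graph. Its vertices are the wires, which belong to Bob1, and the operations, which belong to Bob2. Each wire is joined by one \emph{link} to the operation it leaves and by another to the operation it enters. There are at most $3M$ vertices and $4M$ links, and every vertex has degree at most four.

Each link $e$ is given its own $N$ candidates, numbered $1,\dots,N$. Let $G_e$ be the set of good ones. For each vertex $z$ and each link $e$ at $z$, the owner of $z$ will receive a permutation $\pi_{z,e}$ of $\{1,\dots,N\}$. These permutations divide his qubits at $z$ into $N$ \emph{stations}: station $j$ holds his half of candidate $\pi_{z,e}(j)$ from each link $e$ at $z$. A station is good if all its candidates are good.

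Knowing the sets $G_e$, Alice chooses the permutations as follows. She first draws all of them independently and uniformly. If some vertex has no good station, the routing has \emph{failed}. She then leaves the permutations unchanged and sets $j_z=1$ for all $z$. Otherwise she lets $j_z$ be the first good station at $z$. For each link $e$, joining a wire $w$ to an operation $g$, she then makes the replacement
\begin{equation}
\pi_{g,e}\ \longrightarrow\ \tau_e\circ\pi_{g,e},
\label{swap}
\end{equation}
where $\tau_e$ exchanges the two good candidates $\pi_{g,e}(j_g)$ and $\pi_{w,e}(j_w)$. If they coincide, $\tau_e$ is the identity.

We call $j_z$ the \emph{selected} station at $z$. After the replacement, the selected stations at the two ends of every link hold the two halves of the same good candidate. The next lemma shows that neither server can notice this.

\medskip\noindent\textbf{Lemma 2.} \emph{(i) For arbitrary fixed sets $G_e$, the final permutations of Bob1 are independent and uniform, and so are those of Bob2. (ii) If the candidates are good independently with probability $\eta$, the routing fails with probability at most $3Me^{-N\eta^4}$.}

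\smallskip\noindent\emph{Proof.} (i) Bob1's permutations are never changed. For Bob2, condition on all the sets $J_{z,e}=\pi_{z,e}^{-1}(G_e)$ of the initial draw, at the vertices of both servers. These sets determine whether the routing fails, and they determine every $j_z$. Under this conditioning the permutations are still independent, and $\pi_{z,e}$ is uniform on the set $\Sigma_{z,e}$ of permutations that map $J_{z,e}$ onto $G_e$. It suffices to show that the conditional law of Bob2's permutations is unchanged. This is immediate if the routing fails.

Otherwise, consider a link $e$ joining $w$ to $g$. The index $i=\pi_{w,e}(j_w)$ is uniform on $G_e$ and independent of $\pi_{g,e}$. The replacement (\ref{swap}) produces an element of $\Sigma_{g,e}$. It produces a given $\pi'\in\Sigma_{g,e}$ exactly when
\begin{equation}
i=\pi'(j_g),\qquad \pi_{g,e}=(i\ i')\circ\pi'
\end{equation}
for some $i'\in G_e$, where $(i\ i')$ exchanges $i$ and $i'$. These are $|G_e|$ of the $|G_e|\,|\Sigma_{g,e}|$ equally likely values of $(i,\pi_{g,e})$. The new permutation is therefore again uniform on $\Sigma_{g,e}$. Different links involve different permutations, so independence is also preserved.

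(ii) The initial draw is independent of the sets $G_e$, and different stations at a vertex use different candidates. These stations are thus good independently, each with probability at least $\eta^4$. A vertex has no good station with probability at most $(1-\eta^4)^N$, and the union bound finishes the proof. $\square$
\medskip

\emph{The protocol.} The data are teleported from Bob2 to Bob1 and back along every wire. As in earlier schemes for computing on encrypted qubits \cite{childs,broadbent}, Alice tracks a Pauli key $X^\alpha Z^\beta$ for each data qubit and removes an unwanted $S$ gate after each $T$ gate. A session runs as follows.

Step 1: The servers perform the test for all candidates of all links. Alice collects all the reports and computes the sets $G_e$.

Step 2: Alice applies the routing rule and sends each server his permutations.

Step 3: The operations of $U'$ are treated in time order. Bob2 performs the current operation $g$ at each of its $N$ stations, taking as inputs his halves from the incoming links. For a preparation he always prepares $|0\rangle$, and Alice sets the key to $X^\alpha$, where $\alpha$ is the bit she wants. For a measurement he reports all $N$ outcomes. Before the next operation, Step 4 is carried out for each wire leaving $g$.

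Step 4: Let $e$ be the link from $g$ to the wire, and $e'$ the other link of the wire. If $g$ is a $T$ gate whose input had key $X^\alpha Z^\beta$, Alice draws a fresh uniform $r\in\mathbb Z_4$. She sends $r$ to Bob1 and $-\alpha-r \bmod 4$ to Bob2, and each server applies that power of $S$ to all his $N$ halves from $e$. Then, for every kind of $g$, Bob2 makes a Bell measurement at each station of $g$, on the output qubit and his half from $e$. Bob1 makes a Bell measurement at each station of the wire, on his halves from $e$ and $e'$. Both report all outcomes. Alice updates her key using only the outcomes of the selected stations.

Step 5: Alice takes the final measurement results of the selected stations and adds the corresponding key bits $\alpha$ modulo 2. If the routing failed, she privately discards the result.

\emph{Correctness.} Let the servers be honest. Condition on the sets $G_e$ and on Alice's choices in Step 2, and suppose that the routing has not failed. The candidates were produced independently, and the routing used nothing from Step 1 except the sets $G_e$. By Lemma 1, the selected candidates are therefore independent copies of $W_p$, uncorrelated with the other candidates. Both halves of each of them sit in selected stations. The other stations never touch these qubits and their reports are ignored, so we may trace them out.

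Teleportation through $W_p$ gives a uniformly random outcome $m$. It applies to the qubit a known Pauli operator $P_m$ and the depolarizing channel
\begin{equation}
\mathcal D_p(\omega)=\Big(1-\frac{4p}{3}\Big)\omega+\frac{4p}{3}\,\mathrm{Tr}(\omega)\frac I2 ,
\end{equation}
as one sees by treating the two terms of Eq.~(\ref{werner}) separately. This channel makes a Pauli error with probability $p$, and it commutes with every single-qubit unitary.

We claim that, up to Alice's keys, the data in the selected stations evolve as in $U'$ on input $x$, with $\mathcal D_p$ applied twice on each wire. This holds at a preparation, because $|0\rangle=X^\alpha|\alpha\rangle$. It is preserved by $H$ and CNOT, which map Pauli keys to Pauli keys, and by teleportation, which multiplies the key by $P_m$. For a $T$ gate we have, up to a phase,
\begin{equation}
TX^\alpha Z^\beta=S^\alpha X^\alpha Z^\beta T .
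\end{equation}
The phase gates of Step 4 leave $I/4$ unchanged, and
\begin{equation}
(S^{r}\otimes S^{-\alpha-r})|\Phi^+\rangle=(S^{-\alpha}\otimes I)|\Phi^+\rangle .
\end{equation}
Their only effect is thus to apply $S^{-\alpha}$ to the qubit that arrives at Bob1. Its new key is
\begin{equation}
(S^{-\alpha}P_mS^{\alpha})X^\alpha Z^\beta ,
\end{equation}
which is a Pauli operator known to Alice. This proves the claim, and Step 5 removes the keys from the results.

\emph{Cost.} Choose
\begin{equation}
N=\big\lceil(\eta_0F)^{-4n}\ln(6M/\epsilon)\big\rceil .
\label{N}
\end{equation}
By Lemmas 1 and 2, the routing fails with probability at most $\epsilon/2$. The session uses at most $4MNkn$ copies of $\rho$.

A polynomial cost follows directly. Take $U'=U$ and $n=\lceil\ln(12M/\epsilon)/\ln(2F)\rceil$. The probability of any teleportation error is then at most $4Mp\le\epsilon/2$, and $N$ is polynomial in $M/\epsilon$.

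For the stronger bound we use the threshold theorem of Aharonov and Ben-Or \cite{ab}. It gives a constant $p_c>0$ with the following property. The circuit $U$ can be compiled into a circuit $U'$ over our gate set, with $O(L\,\mathrm{polylog}(L/\epsilon))$ locations, that reproduces the output of $U$ within $\epsilon/2$ when its locations fail independently with probability below $p_c$. The compiled circuit uses fresh ancillas, but no intermediate measurements or classical control. Its input and output are encoded and decoded classically, which Alice does herself. Qubits that it discards can be measured at the end and ignored.

Assign the errors on each wire to the operation that the wire leaves. The operations then fail independently with probability at most $4p$. By Eq.~(\ref{werner}), a constant $n$ depending only on $\rho$ makes $4p<p_c$. Equation~(\ref{N}) then gives $N=O(\log(M/\epsilon))$. The session uses $O(MN)$ copies of $\rho$ and $O(MN\log N)$ bits. This proves parts (a) and (b) of Theorem 1.

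\emph{Security.} Let $h$ be Alice's entire record before some round $t$. It contains her inputs, her earlier random choices and all replies of both servers, in this and all previous sessions. Let $Q(u,v|h)$ be the probability that she now sends $u$ to Bob1 and $v$ to Bob2. Then
\begin{equation}
\sum_vQ(u,v|h)=\mu_t(u),\quad \sum_uQ(u,v|h)=\nu_t(v)
\label{fresh}
\end{equation}
for every $h$, where $\mu_t$ and $\nu_t$ are uniform distributions on public sets. In Step 1 this holds because the Clifford operators are fresh. In Step 2 it is Lemma 2(i), which covers any sets $G_e$ that false reports may produce. In Step 4 it holds because $h$ fixes $\alpha$ before $r$ is drawn. Alice sends nothing else.

Now let the servers behave arbitrarily. Let $h$ have probability $P(h)$, and let $\omega_h$ be the joint state of the servers given $h$, including their transcripts. On receiving $u$ and $v$ they apply instruments $\{\Lambda^u_a\}$ and $\{\Gamma^v_b\}$ and reply $a$ and $b$. Bob1's state after the round is
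\begin{align}
&\sum_{h,u,v,a,b}P(h)\,Q(u,v|h)\,\mathrm{Tr}_2\big[(\Lambda^u_a\otimes\Gamma^v_b)(\omega_h)\big]\nonumber\\
&\qquad=\sum_{u,a}\mu_t(u)\,\Lambda^u_a\Big(\sum_hP(h)\,\mathrm{Tr}_2\,\omega_h\Big).
\end{align}
We used first that $\sum_b\Gamma^v_b$ preserves the trace, and then Eq.~(\ref{fresh}). The operator in the last bracket is Bob1's state before the round. By induction, his final state is the one he would obtain by drawing all his messages himself from the distributions $\mu_t$. The same argument applies to Bob2. This proves part (c) and completes the proof of Theorem 1. The argument makes no assumption about the state that the source distributes.

\section{Discussion and conclusion}

The protocols of Refs.~\cite{mf,zs} first give the servers clean Bell pairs, whose types are known to Alice. Bob1 then measures his halves to prepare clean qubits for Bob2. We now show that neither stage is possible over much of the range of Theorem 1.

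Call $\rho$ \emph{extendible} on Bob1's side if there is a state of three systems $1,1',2$ whose marginals on $12$ and on $1'2$ both equal $\rho$. Werner states with $1/4\le F\le3/4$ are extendible on either side. For $F=3/4$ one sends half of $|\Phi^+\rangle$ through the optimal universal cloner \cite{bruss}, and for smaller $F$ one adds noise. A pair whose photon reaches Bob1 with probability at most $1/2$ is extendible on his side, since the photon can be sent to $1$ or to $1'$ with that probability each. The same holds for Bob2.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\rho$ be extendible on Bob1's side. Consider any protocol that isolates Bob2 and in which the honest servers share only copies of $\rho$.}

\emph{(a) Suppose that each server outputs a qubit and Alice names a maximally entangled state. The mean fidelity of the two qubits with that state is at most $3/4$.}

\emph{(b) Suppose that Alice's input is one of the observables $X$ and $Y$, that she names one of its eigenstates, and that Bob2 outputs a qubit. The mean fidelity of the qubit with that state, averaged over the two inputs, is at most $\cos^2(\pi/8)$.}
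\medskip

The proof reduces isolation to one-way communication, in the spirit of Ref.~\cite{esw}, and then applies the usual no-cloning argument \cite{bdsw,bruss}.

\smallskip\noindent\emph{Proof.} Let the protocol have $R$ rounds. Let $K_x(u,v|a,b)$ be the probability that Alice, on input $x$, sends the sequences $u$ and $v$ when she is fed the reply sequences $a$ and $b$. Let Bob2 give fixed replies $b$, and let Bob1 follow a deterministic strategy $a=f(u)$, in which $a_t$ depends on $u_1,\dots,u_t$. Isolation of Bob2 gives
\begin{equation}
\sum_uK_x(u,v|f(u),b)=K(v|b),
\end{equation}
independently of $f$ and $x$. If $K(v|b)=0$, constant strategies $f$ show that no transcript containing $(v,b)$ occurs.

Otherwise fix $x,v,b$ and put $\kappa(u,a)=K_x(u,v|a,b)/K(v|b)$. Then $\sum_u\kappa(u,f(u))=1$ for every $f$. Changing the last reply of $f$ at a single sequence $u$ shows that $\kappa$ does not depend on $a_R$. The sum of $\kappa$ over $u_R$ then has the same normalization property for $R-1$ rounds. Repeating the argument and taking ratios of successive sums gives
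\begin{equation}
\kappa(u,a)=\prod_{t=1}^R\kappa_t(u_t|u_{<t},a_{<t}),
\end{equation}
where each $\kappa_t$ is a probability distribution in $u_t$. Hence $\kappa$ is a valid strategy for interacting with Bob1. Also $K(v|b)$ is a valid strategy for interacting with Bob2, since Alice realizes it with any fixed $x$ and $f$.

The final state of the honest protocol can therefore be produced in two stages. First, Bob2 interacts with $K(v|b)$ and announces $(v,b)$. Second, a party who holds Bob1's systems and knows $x$ runs Bob1 against $\kappa$, and samples Alice's output from its conditional law given $x$ and the whole transcript. The first stage does not depend on $x$, and its announcement is classical. So we can run the second stage on both the systems $1$ and the systems $1'$ of the extension. Each run has the same joint state with Bob2 as in the real protocol.

For (a), each of the two parties rotates his qubit so that the named state becomes $|\Phi^+\rangle$. Twice the mean fidelity is then at most
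\begin{equation}
\|\Phi_{12}+\Phi_{1'2}\|\le1+\|\Phi_{12}\Phi_{1'2}\|=\tfrac32 .
\end{equation}
For (b), one party uses the input $X$ and the other uses $Y$. They name eigenvalues $s,s'=\pm1$. The sum of the two fidelities is $1+\frac12\langle sX+s'Y\rangle\le1+1/\sqrt2=2\cos^2(\pi/8)$. $\square$
\medskip

For Werner states with $1/2<F\le3/4$, secure distillation is thus impossible, while secure universal computation is possible. The same is true for Bell pairs with a loss of at least 50\%, but below 100\%, in each arm. The two theorems are consistent because in our protocol neither server can say which of his qubits carry the data.

Theorem 1 also covers the hyperentangled pairs of Ref.~\cite{zs}. If the spatial entanglement is perfect and no photon is lost, the filter simply keeps the spatial qubit. Then $\eta=1$ and $p=0$, so with $n=N=1$ the computation is exact and deterministic. If both degrees of freedom are noisy and photons are lost, it is enough that either degree of freedom is still entangled when both photons arrive.

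For two-qubit states, the hypothesis of Theorem 1 cannot be weakened unless entanglement is unnecessary altogether. All entangled two-qubit states are distillable \cite{hhh}. A separable state $\sum_iq_i\,\rho_i\otimes\rho'_i$ can be prepared locally if Alice sends a random label $i$ to both servers, and this does not affect isolation. A protocol for any separable state would therefore be a protocol for unentangled servers. We do not settle whether such a protocol exists, or whether bound entangled states in higher dimensions suffice.

The order of the messages matters for Eq.~(\ref{fresh}), as the following example shows. In the usual double-server protocol \cite{bfk,mf,zs}, Bob1 receives all the angles $\theta_j$ at once and reports bits $b_j$. Bob2 is later sent $\delta_j=\theta_j+\phi'_j+(b_j+r_j)\pi$, where $\phi'_j$ is the adapted secret angle and $r_j$ is a random bit that Alice also adds to his reply. Write the angles as three-bit multiples of $\pi/4$. Take $\phi'_1=0$ and $\phi'_2=(-1)^{s_1}\phi_2$, where $s_1$ is the first corrected outcome. Let $\gamma$ be the middle bit of $\theta_2$. Bob1 can choose $b_1$ so that $\theta_1+b_1\pi$ has leading bit $\gamma$. If Bob2 replies with the leading bit of $\delta_1$, then $s_1=\gamma$. Now $\delta_2 \bmod \pi$ is uniform for $\phi_2=0$, but lies in $\{\pi/4,\pi/2\}$ for $\phi_2=\pi/4$. Two servers who agree on this strategy in advance thus gain information without communicating. Step 4 prevents such attacks by drawing each mask only after the value it hides is fixed.

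Several practical limitations remain. The constant in Eq.~(\ref{N}) is large, and it diverges as $F\to1/2$ or as the transmission tends to zero. Hashing is therefore much cheaper where it applies. The servers must store the candidates of one session, although they need no quantum memory between sessions. Our proof of correctness assumes independent pairs and ideal local operations, while the proof of security assumes neither. Finally, as in Refs.~\cite{mf,zs}, dishonest servers can spoil the result, since the protocol does not verify it.

In conclusion, a classical client can delegate any number of quantum computations to two servers who share any distillable state, with polylogarithmic overhead, perfect blindness and no signaling between the servers. For Werner states this lowers the required fidelity from about $0.81$ to the entanglement boundary $1/2$, past the limit of $3/4$ that holds for all secure distillation.

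\end{document}
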